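\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{hyp}{Hypothesis (H$'$)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\defn}[1]{{\bfseries\itshape #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Cos}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\grad}{grad}

\title{Chaplygin's Theorem for momentum-dependent reducing multipliers,
with an application to a multi-dimensional rigid body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

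\begin{abstract}
Chaplygin's Reducing Multiplier Theorem, and its generalisation to $r$ degrees of freedom by
Garc\'ia-Naranjo, are extended to multipliers that depend on the momenta. The main theorem gives an
explicit Hamiltonisation under a hypothesis that couples the gyroscopic tensor to the potential. It
requires neither Garc\'ia-Naranjo's condition on that tensor nor a basic invariant measure. The systems
that satisfy the hypothesis are described locally in terms of geodesically equivalent metrics and an
arbitrary function, and its algebraic part is shown to be necessary. We also give a necessary and
sufficient condition for the existence of a multiplier, valid for every $r$ and every potential. For
$r=2$ and proper energy, it is the existence of a smooth invariant measure of any kind. The results are
applied to an $n$-dimensional rigid body, with arbitrary inertia tensor, that can only advance along an
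axis fixed in the body.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The reduced equations of a nonholonomic Chaplygin system describe a mechanical system on an
$r$-dimensional shape space $S$, perturbed by a force that is encoded in the gyroscopic tensor $\T$.
Chaplygin's method~\cite{Chap} tries to remove this force by rescaling the time and the momenta with a
function on $S$. His theorem says that for $r=2$ the method succeeds whenever there is a {\em basic}
invariant measure, that is, one whose density does not depend on the momenta.

Garc\'ia-Naranjo~\cite{GN} proved the same for every $r$ under an algebraic hypothesis (H) on $\T$.
The systems that satisfy (H) and have a basic invariant measure are called $\phi$-simple in
Garc\'ia-Naranjo and Marrero~\cite{GNM}. They are exactly those whose natural almost symplectic form
becomes closed after multiplication by a function on $S$ (see also \cite{Stan,CCLM}). Differential
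equations for the multiplier appear in \cite{FMB} and \cite[Section~5]{DGJ}. More recently, Belrhazi and
Mestdag~\cite{BM} found, for purely kinetic systems, a condition weaker than $\phi$-simplicity, and a
Hamiltonisable example that is not $\phi$-simple. In all of these results the multiplier is a function
on $S$, and the potential plays no role.

In this paper the multiplier is a function on phase space and the change of momenta is nonlinear. As in
Chaplygin's method, the shape variables are kept and the Hamiltonian is the energy. With this freedom
the potential $U$ can compensate for gyroscopic forces that no function on $S$ removes. We prove the
following.
\begin{enumerate}
\item The system has an explicit Hamiltonisation if $\T$ is built from $dU$, a function $\phi$ and a
symmetric tensor $\Lambda$ as in hypothesis (H$'$) below (Theorem~\ref{T:main}). The theorem of
\cite{GN} is contained in the case $\Lambda=0$. All local solutions of (H$'$) are described in
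Proposition~\ref{P:Benenti}.
\item For every $r$ and $U$, a multiplier exists if and only if a linear first order system for one
unknown function has a solution with a suitable positivity property (Theorem~\ref{T:criterion}).
In particular, the form of $\T$ in (H$'$) is necessary (Theorem~\ref{T:converse}).
\item For $r=2$ and proper energy, the word ``basic'' may be deleted from Chaplygin's Theorem
(Corollary~\ref{C:two}). For $r\geq3$ it may not be deleted from the theorem of \cite{GN}
(Corollary~\ref{C:H}).
\item For every $r\geq3$ there are systems with compact shape space that violate both hypotheses of
\cite{GN} and are Hamiltonisable on the whole phase space (Theorem~\ref{T:torus}). A rigid body example
that has no classical multiplier is given in Theorem~\ref{T:body}.
\end{enumerate}

\noindent{\bf Related ideas and scope of the results}

Non-basic invariant measures are known to occur in the presence of a potential~\cite{GNM}. Bolsinov,
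Borisov and Mamaev~\cite{BBM} obtained conformally Hamiltonian representations of measure preserving
systems near invariant tori and periodic orbits. Our construction is not confined to such
neighbourhoods, and it includes the equilibria.

At a fixed energy our problem becomes the search for a Finsler metric with prescribed geodesics.
Lemma~\ref{L:level} treats it by combining Rapcs\'ak's equations (see~\cite{CMS}) with the cosine
transform, which was used for straight lines by Pogorelov~\cite{Pog} and on surfaces by \'Alvarez Paiva
and Berck~\cite{AB}. We use that lemma as a tool and claim no novelty for it. The metrics that occur
in Theorem~\ref{T:main} are Riemannian, and the form of its multiplier was suggested by the linear
metrisability equation of~\cite{EM}. What is specific to our problem is that the metrics of different
energies must fit together smoothly where the velocity vanishes. This is what ties $\T$ to $dU$.

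Unlike the results of \cite{GN}, ours depend on the potential. Theorem~\ref{T:main} may require an upper
bound on the energy. Its differential hypothesis is proved to be necessary only along the level sets
of $U$; the exact condition is that of Theorem~\ref{T:criterion}.

\medskip
\noindent{\bf Structure of the paper}

Notation and background are collected in Section~\ref{S:prelim}. Section~\ref{S:theory} contains the
general results with their proofs, and Section~\ref{S:examples} the examples.

\section{Preliminaries}\label{S:prelim}

A \defn{Chaplygin system} consists of a principal bundle $Q\to S=Q/G$, a $G$-invariant kinetic energy
metric $g_Q$, a $G$-invariant potential, and a $G$-invariant constraint distribution complementary to
the orbits. All objects are $C^\infty$ and $r=\dim S\geq2$. Let $\mathrm{hor}$ denote the lift to the
constraint distribution. The shape space $S$ inherits a potential $U$, a metric
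$g=\ip{\cdot}{\cdot}$ and the \defn{gyroscopic tensor} $\T$, where
\[
\ip{Y}{Z}=g_Q(\mathrm{hor}\,Y,\mathrm{hor}\,Z),\qquad
\ip{\T(Y,Z)}{V}=g_Q\big([\mathrm{hor}\,Y,\mathrm{hor}\,Z]-\mathrm{hor}[Y,Z],\mathrm{hor}\,V\big).
\]
We identify vectors and covectors by means of $g$. We write $\nabla$ for its Levi-Civita connection and
$u=\grad U$. The reduced equations \cite{Koi,GN,GNM} define the vector field $X$ on $T^*S$ given by
\begin{equation}\label{eq:motion}
\dot s=p,\qquad \nabla_{\dot s}\,p=-u+B(p,p),\qquad\text{where}\quad \ip{B(p,p)}{w}=\ip{\T(p,w)}{p}
\end{equation}
and $B$ is symmetric and bilinear. The energy $H=\frac12|p|^2+U$ is conserved, and $p\mapsto-p$
reverses $X$. Define $\Theta$ by $\ip{\Theta}{w}=-\tr\T(w,\cdot)$. By polarisation,
\begin{equation}\label{eq:B}
2\ip{B(w,p)}{p}=-\ip{B(p,p)}{w},\qquad \tr B(w,\cdot)=-\tfrac12\ip{\Theta}{w}.
\end{equation}
Two tensors $\T,\T'$ give the same $B$ exactly when $\ip{(\T-\T')(Y,Z)}{V}$ is alternating. We then say
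that they agree \defn{up to a 3-form}.

The following elementary fact allows us to construct examples directly on $S$.

\begin{lemma}\label{L:realise}
Any metric $g$, function $U$ and skew-symmetric $(1,2)$ tensor $\T$ on $S$ come from a Chaplygin system.
\end{lemma}
\begin{proof}
Embed $S$ in a Euclidean space. The forms $d(x^i dx^j)$ span the 2-forms at each point, so
$\T=\sum_{a=1}^l d\alpha^a\otimes Z_a$ for certain 1-forms $\alpha^a$ and vector fields $Z_a$. On
$Q=S\times\R^l$, with $G=\R^l$, take the constraints $\vartheta^a:=\dot z^a-\alpha^a(\dot s)=0$ and the
metric $|\dot s+\sum\vartheta^aZ_a|^2+\sum(\vartheta^a)^2$. Then
$[\mathrm{hor}\,Y,\mathrm{hor}\,Z]-\mathrm{hor}[Y,Z]=\sum d\alpha^a(Y,Z)\,\partial_{z^a}$ and
$g_Q(\partial_{z^a},\mathrm{hor}\,V)=\ip{Z_a}{V}$.
\end{proof}

\subsection{Invariant measures and reducing multipliers}

For a function $f$ on $T^*S$, let $\partial f$ be its gradient along the fibres and
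$Ef=\ip{p}{\partial f}$. Let $\nabla_wf$ be its derivative when $s$ moves with velocity $w$ and $p$ is
parallel transported. By \eqref{eq:B}, the divergence of $X$ with respect to the Liouville measure
$\nu$ is $-\ip{\Theta}{p}$. Hence $f\nu$ is invariant if and only if
\begin{equation}\label{eq:Liouville}
\nabla_pf+\ip{B(p,p)-u}{\partial f}-\ip{\Theta}{p}f=0.
\end{equation}
A \defn{basic} measure $e^{\sigma(s)}\nu$ is therefore invariant exactly when $\Theta=d\sigma$
\cite{CCLM}. The result that we generalise is the following.

\begin{theorem}[Garc\'ia-Naranjo \cite{GN}]\label{T:GN}
Suppose that $e^{\sigma(s)}\nu$ is invariant and that, for some vector field $\eta$,
\begin{equation}\tag{H}
\T(Y,Z)=\ip{\eta}{Z}Y-\ip{\eta}{Y}Z.
\end{equation}
Put $\phi=\sigma/(r-1)$. Then the substitution $d\tau=e^\phi dt$, $\tilde p=e^\phi p$ brings
\eqref{eq:motion} to canonical Hamiltonian form.
\end{theorem}

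Condition (H) always holds for $r=2$, and it implies $\Theta=(r-1)\eta$.

Throughout the paper we fix $h_*\leq\infty$, work on $W=\{H<h_*\}$, and replace $S$ by $\{U<h_*\}$.
The choice $h_*=\infty$ gives the whole phase space. We call $H$ \defn{proper} if $\{H\leq h\}$ is
compact for all $h<h_*$. A \defn{subdomain} is obtained from $W$ by lowering $h_*$ and replacing $S$ by
an open subset.

\begin{definition}
A \defn{reducing pair} on $W$ consists of a smooth function $N:W\to(0,\infty)$, the \defn{multiplier},
and a diffeomorphism $(s,p)\mapsto(s,P(s,p))$ of $W$ onto an open subset of $T^*S$, such that the
substitution $d\tau=N\,dt$, $\tilde p=P(s,p)$ transforms \eqref{eq:motion} into
\[
\frac{ds^i}{d\tau}=\frac{\partial\tilde H}{\partial\tilde p_i},\qquad
\frac{d\tilde p_i}{d\tau}=-\frac{\partial\tilde H}{\partial s^i},\qquad
\text{where}\quad\tilde H(s,P(s,p))=H(s,p).
\]
The multiplier is \defn{basic} if it depends only on $s$.
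\end{definition}

In terms of the 1-form $\theta=\ip{P}{ds}$ on $W$, the requirement on the equations is
\begin{equation}\label{eq:pair}
{\bf i}_X\,d\theta=-N\,dH.
\end{equation}

\subsection{The cosine transform}

Let $m\in C^\infty(W)$ be even in $p$. For each sphere $|p|=\rho$ in the fibre of $W$ over $s$, put
\begin{equation}\label{eq:F}
F_\rho(s,v)=\frac{\rho}{c_r}\int_{|\xi|=1}|\ip{\xi}{v}|\,m(s,\rho\xi)\,d\xi,\qquad
c_r=\int_{|\xi|=1}|\xi_1|\,d\xi .
\end{equation}
The \defn{cosine transform} of $m$ is $\Cos m(s,p)=F_{|p|}(s,p)/|p|^2$, with $\Cos m(s,0)=m(s,0)$.
We define
\begin{equation}\label{eq:PmNm}
P_m(s,p)=\frac{|p|}{c_r}\int_{|\xi|=1}\sgn\ip{\xi}{p}\;m(s,|p|\xi)\,\xi\,d\xi,\qquad
N_m=\Cos(m+Em).
\end{equation}
Thus, if $p=\rho n$ with $|n|=1$, then $P_m$ is the gradient of $F_\rho(s,\cdot)$ at $p$, and
$N_m=\partial_\rho F_\rho(s,n)$. The Hessian of $F_\rho(s,\cdot)$ at $p$ is the quadratic form
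\begin{equation}\label{eq:Hess}
w\mapsto\frac2{c_r}\int_{|\xi|=1,\ \xi\perp p}m(s,\rho\xi)\ip{\xi}{w}^2\,d\xi
\end{equation}
(see e.g.\ \cite[Section~2]{AB}). We call $m$ \defn{admissible} if $N_m>0$ on $W$ and \eqref{eq:Hess}
is positive definite on $p^\perp$ for all $p\neq0$. This is the case if $m>0$ and $m+Em>0$.

We need two classical facts \cite[Section~3.4]{Groemer}, \cite{Rubin}. First, $\Cos$ multiplies the
spherical harmonics of even degree $j$ by a number $\lambda_j\neq0$, and $|\lambda_j|$ is comparable to
$(1+j)^{-(r+2)/2}$. Second, a continuous odd function on the sphere that has zero integral over every
hemisphere vanishes identically.

\begin{lemma}\label{L:smooth}
$\Cos$ is a bijection of the space of smooth functions on $W$ that are even in $p$. The maps $P_m$ and
$N_m$ are smooth on $W$.
\end{lemma}
\begin{proof}
Use a local orthonormal frame. Since $\Cos$ commutes with multiplication by functions of $(s,|p|^2)$,
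it is enough to consider $m\in C_c^\infty(\R^r\times\R^r)$. Let $\Pi_j$ be the projection onto the
harmonics of degree $j$ on each sphere $|p|=\rho$. It is an isotypic projection for the action of
$\mathrm O(r)$ on $p$. This action is unitary on every Sobolev space of $\R^{2r}$, so $\Pi_j$ has norm at
most one on each of them. The operator $\Delta_0=\sum_{a<b}(p_a\partial_{p_b}-p_b\partial_{p_a})^2$
preserves $C_c^\infty$. In any Sobolev norm, and for any $l$, we thus have
\[
\|\Pi_jm\|\leq(1+j(j+r-2))^{-l}\,\|(1-\Delta_0)^lm\|.
\]
So both series $\sum_{j\text{ even}}\lambda_j^{\pm1}\Pi_jm$ converge in all Sobolev spaces, which
proves the first claim. With $\psi=\Cos m$ we have $F_\rho(s,v)=\rho|v|\psi(s,\rho v/|v|)$. Hence
\begin{equation}\label{eq:Ppsi}
P_m=\psi\,p+|p|^2\partial\psi-(E\psi)\,p,\qquad N_m=\psi+E\psi,
\end{equation}
which proves the second.
\end{proof}

\section{Generalisation of the Reducing Multiplier Theorem}\label{S:theory}

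Let $\phi\in C^\infty(S)$ and let $\Lambda$ be a field of symmetric endomorphisms of $TS$. To them we
associate the vector fields
\[
\zeta=\grad\phi+\tfrac12(\tr\Lambda)\,u,\qquad \eta=\zeta-\tfrac12\Lambda u,
\]
and the $g$-preserving connection
\begin{equation}\label{eq:D}
D_wz=\nabla_wz+\ip{\zeta}{z}w-\ip{w}{z}\zeta+\ip{u}{z}\Lambda w-\ip{\Lambda w}{z}u .
\end{equation}
The following hypothesis replaces both assumptions of Theorem~\ref{T:GN}.

\begin{hyp}
There exist $\phi$ and $\Lambda$ such that
\begin{itemize}
\item[{\rm(H$'$1)}] $\T(Y,Z)=\ip{\eta}{Z}Y-\ip{\eta}{Y}Z+\ip{u}{Z}\Lambda Y-\ip{u}{Y}\Lambda Z$, up to a
3-form;
\item[{\rm(H$'$2)}] $\ip{(D_w\Lambda+\ip{u}{w}\Lambda^2)p}{p}=0$ whenever $w\perp p$.
\end{itemize}
\end{hyp}

\begin{remark}
Condition (H$'$1) is equivalent to
\begin{equation}\label{eq:H1}
B(p,p)=|p|^2\eta-\ip{\eta}{p}p+\ip{\Lambda p}{p}u-\ip{u}{p}\Lambda p.
\end{equation}
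Whatever the vector $\eta$, taking the trace of an identity of this form gives
\begin{equation}\label{eq:Theta}
\Theta=(r-1)\eta+(\tr\Lambda)u-\Lambda u.
\end{equation}
\end{remark}

\begin{theorem}[Main theorem]\label{T:main}
Let $r\geq2$. Suppose that {\rm(H$'$)} holds and that $M=I+\frac12|p|^2\Lambda$ is positive definite on
$W$. For a smooth positive function $k$ of the energy, put
\begin{equation}\label{eq:main}
\begin{split}
P&=\frac{k(H)\,e^\phi\,|p|}{\sqrt{\det M\,\ip{M^{-1}p}{p}}}\;M^{-1}p,\\
N&=\frac{\ip{P}{p}}{|p|^2}\left(\frac{|M^{-1}p|^2}{\ip{M^{-1}p}{p}}+\tr M^{-1}-r
+|p|^2\frac{k'(H)}{k(H)}\right).
\end{split}
\end{equation}
Then $N$ and $P$ extend smoothly to $p=0$, and they form a reducing pair provided that $N>0$. This
inequality holds
\begin{enumerate}
\item[\rm(a)] on $W$, with $k=1$, if $\Lambda$ is negative semi-definite;
\item[\rm(b)] on $W$, with a suitable $k$, if $H$ is proper;
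\item[\rm(c)] on any relatively compact subdomain of $W$, with a suitable $k$.
\end{enumerate}
\end{theorem}

For $\Lambda=0$ and $k=1$, condition (H$'$2) is empty, $M=I$, $N=e^\phi$ and $P=e^\phi p$. So
Theorem~\ref{T:GN} is a special case. The proof is given in Section~\ref{SS:proof}, after the next
result.

\subsection{A necessary and sufficient condition}

Consider the following linear system for a function $m$ on $W$, to hold for all $w\perp p$:
\begin{equation}\label{eq:star}
\begin{split}
|p|^2\Big(\nabla_wm-\ip{B(w,\partial m)}{p}+\tfrac12\ip{\Theta}{w}m\Big)
&-\tfrac12\ip{B(p,p)}{w}\big(Em+(r+1)m\big)\\
&+\ip{u}{p}\ip{w}{\partial m}-\ip{u}{w}Em=0 .
\end{split}
\end{equation}

\begin{theorem}\label{T:criterion}
A Chaplygin system with any $r\geq2$ and any potential has a reducing pair on $W$ if and only if
\eqref{eq:star} has an admissible even solution $m$. In that case $(N_m,P_m)$ is a reducing pair.

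If $m$ is any positive even solution and $H$ is proper, then $k(H)m$ is an admissible solution for a
suitable $k>0$. Without properness, the same holds on each relatively compact subdomain.
\end{theorem}

The proof uses the following lemma, which is proved at the end of this subsection.

\begin{lemma}\label{L:level}
Let $m$ be smooth and even, and $\theta=\ip{P_m}{ds}$. Then ${\bf i}_Xd\theta$ restricts to zero on
every level set of $H$ in $W\setminus\{p=0\}$ if and only if $m$ solves \eqref{eq:star}.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:criterion}]
Note first that \eqref{eq:pair}, evaluated on a vector $z$ tangent to the fibre, reads
\begin{equation}\label{eq:vertical}
\ip{\partial_zP}{p}=N\ip{p}{z}.
\end{equation}

{\em Sufficiency.} Let $m$ be an admissible solution. By Lemma~\ref{L:level}, equation \eqref{eq:pair}
holds for $p\neq0$ with $P=P_m$ and some function $N$. Taking $z=p$ in \eqref{eq:vertical} gives
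$N=N_m$. By Lemma~\ref{L:smooth} and continuity, \eqref{eq:pair} holds on $W$.

By \eqref{eq:Ppsi}, the fibre derivative of $P$ at $p=0$ is $N(s,0)I$. At $p\neq0$ it maps $p^\perp$
onto itself, because \eqref{eq:Hess} is definite, and $\ip{\partial_pP}{p}=N|p|^2>0$. So $P$ is a local
diffeomorphism. To see that it is injective, fix $s$. For $\rho>0$ and unit vectors $n,n'$, the convexity
of $F_\rho$ gives $\ip{P(\rho n)}{n'}\leq F_\rho(n')$, with equality only if $n=n'$. Also, $F_\rho(n')$ is
strictly increasing in $\rho$, starting from $F_0=0$. If $P(\rho n)=P(\rho'n')$ and
$0\leq\rho\leq\rho'$, then
\[
F_{\rho'}(n')=\ip{P(\rho n)}{n'}\leq F_\rho(n')\leq F_{\rho'}(n'),
\]
and so $\rho n=\rho'n'$.

{\em Necessity.} Let $(N,P)$ be a reducing pair. Differentiating \eqref{eq:vertical} at $p=0$ shows that
the fibre derivative of $P$ there is $N(s,0)I$. Fix $s$ and put $F_\rho(v)=\ip{P(\rho v/|v|)}{v}$. By
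\eqref{eq:vertical} with $z\perp p$, the gradient of $F_\rho$ is $P(\rho v/|v|)$. So the fibre
derivative of $P$ restricts on $p^\perp$ to the Hessian of $F_{|p|}$. This Hessian is non-degenerate,
since $P$ is a diffeomorphism. It is positive definite for small $p$, and hence for all $p\neq0$.

Equation \eqref{eq:pair}, the positivity of $N$ and that of the Hessians also hold for the pair
$(N(s,-p),-P(s,-p))$, and they are preserved by averaging the two pairs. We use only these three
properties from now on, so we may assume that $N$ is even and $P$ is odd. By \eqref{eq:vertical} with
$z=p$,
\[
F_\rho(n)=\rho\,\psi(s,\rho n),\qquad\text{where}\quad\psi(s,p)=\int_0^1N(s,tp)\,dt .
\]
By Lemma~\ref{L:smooth}, $m=\Cos^{-1}\psi$ is smooth. We have $P=P_m$ and $N=N_m$, so $m$ is admissible,
and it solves \eqref{eq:star} by Lemma~\ref{L:level}. We record that $m(s,0)=N(s,0)$, and that $m=N$ if
$N$ is basic.

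{\em Positive solutions.} By \eqref{eq:B}, the terms of \eqref{eq:star} that contain derivatives
annihilate $H$. So $k(H)m$ is a solution whenever $m$ is. For $m>0$ it is admissible as soon as
\[
m+Em+|p|^2\,m\,(k'/k)(H)>0.
\]
Since $m+Em>0$ near $p=0$, this holds on a given compact set whenever $k'/k$ exceeds some constant.
That settles the case of a relatively compact subdomain. If $H$ is proper, choose such a constant
$a(h)$ for each set $\{H\leq h\}$, non-decreasing in $h$, and take $k$ with $k'/k>a$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:level}]
Fix $h<h_*$. On $\{U<h\}$ put $\rho=\sqrt{2(h-U)}$ and consider the torsion-free connection
$\nabla+\mathcal A$, where
\[
\mathcal A(w,z)=-B(w,z)+\rho^{-2}\ip{w}{z}u.
\]
Let $\Gamma^k_{ij}$ be its Christoffel symbols. Repeated indices are summed in this proof. By
\eqref{eq:motion}, its geodesic spray $\mathcal G$ coincides with $X$ on the level $|v|=\rho(s)$. Put
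$F(s,v)=F_{\rho(s)}(s,v)$. On that level, $\theta$ is the restriction of
$\theta_F=(\partial F/\partial v^i)\,ds^i$.

The functions $b_i=\partial F/\partial s^i-\Gamma^k_{il}v^l\,\partial F/\partial v^k$ are homogeneous
of degree one in $v$. Since $\theta_F(\mathcal G)=F$, Cartan's formula gives
\[
{\bf i}_{\mathcal G}d\theta_F=\varepsilon_i\,ds^i,\qquad
\varepsilon_i=\mathcal G\Big(\frac{\partial F}{\partial v^i}\Big)-\frac{\partial F}{\partial s^i}
=v^j\frac{\partial b_j}{\partial v^i}-b_i .
\]
By homogeneity, ${\bf i}_Xd\theta$ restricts to zero on the level if and only if all $\varepsilon_i$
vanish. Let $a_{ij}=\partial b_i/\partial v^j-\partial b_j/\partial v^i$. Then $\varepsilon_i=v^ja_{ji}$
and $\partial\varepsilon_j/\partial v^i-\partial\varepsilon_i/\partial v^j=2a_{ij}$. So the condition is
equivalent to Rapcs\'ak's equations $a_{ij}=0$.

For a function $f(\xi)$ that is homogeneous of degree $-r$, let $\oint f$ be the flux of $f(\xi)\,\xi$
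through a sphere about the origin, computed with the volume $d\xi_1\cdots d\xi_r$. This vector field is
divergence free, so any ellipsoid about the origin gives the same value. Hence
\[
c_rF=\oint|\xi_lv^l|\,\mu,\qquad \mu=\frac{\mu_0}{\sqrt{\det g}},\qquad
\mu_0=\rho\,|\xi|^{-r-1}\,m\Big(s,\frac{\rho\xi}{|\xi|}\Big).
\]
Moreover, $\oint$ annihilates the divergence of any locally Lipschitz vector field that is homogeneous
of degree $1-r$, because the flux of such a field through a sphere does not depend on the radius. We
have $v^l\partial_{v^k}|\xi_jv^j|=\xi_k\partial_{\xi_l}|\xi_jv^j|$, so integration by parts yields
\[
c_rb_i=\oint|\xi_lv^l|\,Z_i,\qquad
Z_i=\frac{\partial\mu}{\partial s^i}+\frac{\partial}{\partial\xi_l}\big(\Gamma^k_{il}\xi_k\mu\big),
\]
and therefore
\[
c_ra_{ij}=\oint\sgn(\xi_lv^l)\,(\xi_jZ_i-\xi_iZ_j).
\]
The function $\xi_jZ_i-\xi_iZ_j$ is odd. By the second classical fact above, $a_{ij}=0$ if and only if
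this function vanishes. So the condition is that $w^iZ_i=0$ whenever $w\perp\xi$.

The trace of the Levi-Civita symbols cancels the derivative of $\sqrt{\det g}$, so this reads
\[
\nabla_w\mu_0+\ip{\mathcal A(w,\partial\mu_0)}{\xi}+\mu_0\tr\mathcal A(w,\cdot)=0,\qquad w\perp\xi .
\]
By homogeneity we may take $\xi=p$ with $|p|=\rho$. There $\rho^r\mu_0=m$,
$\tr\mathcal A(w,\cdot)=\frac12\ip{\Theta}{w}+\rho^{-2}\ip{u}{w}$, and
\[
\rho^r\nabla_w\mu_0=\nabla_wm-\frac{\ip{u}{w}}{\rho^2}(m+Em),\qquad
\rho^r\partial\mu_0=\partial m-\frac{Em+(r+1)m}{\rho^2}\,p .
\]
Substituting these expressions and using \eqref{eq:B} gives \eqref{eq:star}.
\end{proof}

\subsection{Proof of the main theorem and a converse}\label{SS:proof}

Where $m>0$, the substitution $m=e^\phi y^{-(r+1)/2}$ turns \eqref{eq:star} into
\begin{equation}\label{eq:stary}
\begin{split}
|p|^2\big(\nabla_wy-\ip{B(w,\partial y)}{p}-\ip{\eta_0}{w}y\big)
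&-\tfrac12\ip{B(p,p)}{w}(Ey-2y)\\
&+\ip{u}{p}\ip{w}{\partial y}-\ip{u}{w}Ey=0,
\end{split}
\end{equation}
where $(r+1)\eta_0=2\grad\phi+\Theta$.

\begin{lemma}\label{L:Taylor}
Let $y=1+\frac12\ip{\Lambda p}{p}+y_4+O(|p|^6)$ be smooth, with $y_4$ quartic in $p$. The terms of
\eqref{eq:stary} of degree two in $p$ vanish for all $w\perp p$ if and only if {\rm(H$'$1)} holds. In
that case, the terms of degree four are
\begin{equation}\label{eq:four}
\tfrac12|p|^2\ip{(D_w\Lambda+\ip{u}{w}\Lambda^2)p}{p}+\ip{u}{p}\ip{w}{\partial y_4}-4\ip{u}{w}y_4 .
\end{equation}
\end{lemma}
\begin{proof}
The terms of degree two are
\[
-|p|^2\ip{\eta_0}{w}+\ip{B(p,p)}{w}+\ip{u}{p}\ip{\Lambda p}{w}-\ip{u}{w}\ip{\Lambda p}{p}.
\]
Since $B(p,p)\perp p$, they vanish exactly when \eqref{eq:H1} holds with $\eta_0$ in place of $\eta$. If
\eqref{eq:H1} holds with either of these two vectors, then so does \eqref{eq:Theta}, and inserting it in
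the definition of $\eta_0$ gives $\eta_0=\eta$. This proves the first claim.

The terms of degree four that do not involve $y_4$ are $\frac12|p|^2$ times
\[
\ip{(\nabla_w\Lambda)p}{p}-2\ip{B(w,\Lambda p)}{p}-\ip{\eta}{w}\ip{\Lambda p}{p}.
\]
Polarise \eqref{eq:H1} and use $w\perp p$ and $2\eta=2\zeta-\Lambda u$. The expression becomes
\[
\ip{(\nabla_w\Lambda)p}{p}-2\ip{\zeta}{p}\ip{w}{\Lambda p}-2\ip{u}{p}\ip{\Lambda w}{\Lambda p}
+2\ip{\Lambda w}{p}\ip{u}{\Lambda p}+\ip{u}{w}|\Lambda p|^2 .
\]
By \eqref{eq:D}, its first four terms add up to $\ip{(D_w\Lambda)p}{p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Take $y=1+\frac12\ip{\Lambda p}{p}$. For $p=\rho\xi$ with $|\xi|=1$ we have $y=\ip{M\xi}{\xi}>0$.
Equation \eqref{eq:stary} has terms of degree two and four only, and they vanish by
Lemma~\ref{L:Taylor}. Hence $m=k(H)e^\phi y^{-(r+1)/2}$ is a positive even solution of \eqref{eq:star}.
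The linear change of variables $\xi=M^{-1/2}\xi'$ gives
\[
F_\rho(s,v)=\frac{\rho\,k\,e^\phi}{c_r}\oint\frac{|\ip{\xi}{v}|}{\ip{M\xi}{\xi}^{(r+1)/2}}
=\rho\,k\,e^\phi\sqrt{\frac{\ip{M^{-1}v}{v}}{\det M}},
\]
where $k=k(U+\frac12\rho^2)$ and $\oint$ is computed in an orthonormal frame. Differentiate in $v$ and
in $\rho$, using $\rho\,\partial_\rho M=2(M-I)$. We find that $P_m$ and $N_m$ are given by
\eqref{eq:main}. They are smooth by Lemma~\ref{L:smooth}. If $N>0$ then $m$ is admissible, and
Theorem~\ref{T:criterion} applies. In case (a) we have $\tr M^{-1}\geq r$, so $N>0$. Cases (b) and (c)
follow from the last part of Theorem~\ref{T:criterion}.
\end{proof}

\begin{theorem}\label{T:converse}
Suppose that there is a reducing pair $(N,P)$ on $W$, and let $e^\phi=N(s,0)$. Then there is a symmetric
$\Lambda$ such that {\rm(H$'$1)} holds, and {\rm(H$'$2)} holds whenever $w$, $p$ and $u$ are mutually
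orthogonal. If $N$ is basic, one may take $\Lambda=0$.
\end{theorem}
\begin{proof}
Let $m$ be the solution constructed in the proof of Theorem~\ref{T:criterion}. It is even and
$m(s,0)=e^\phi$, so near $p=0$ the corresponding $y$ has the form required in Lemma~\ref{L:Taylor}.
This gives (H$'$1) and the vanishing of \eqref{eq:four}. The last two terms of \eqref{eq:four} are zero
if $w,p\perp u$. If $N$ is basic, then $y=1$.
\end{proof}

\subsection{The role of the invariant measure}

\begin{corollary}\label{C:two}
Let $r=2$ and let $H$ be proper. The following conditions on $W$ are equivalent:
\begin{enumerate}
\item[\rm(i)] $X$ preserves a measure $f\nu$ with $f$ smooth and positive;
\item[\rm(ii)] $X$ is Hamiltonian after a smooth time reparametrisation, for some symplectic form and
some Hamiltonian function;
\item[\rm(iii)] there is a reducing pair.
\end{enumerate}
Explicitly, if $f$ is replaced by its even part and $R_\alpha$ is the rotation by $\alpha$, one may take
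\[
P(s,p)=\frac{k(H)}2\int_{-\pi/2}^{\pi/2}f(s,R_{\alpha+\pi/2}\,p)\,R_\alpha p\;d\alpha
\]
with a suitable $k$. Without properness, {\rm(i)} implies {\rm(iii)} on every relatively compact
subdomain.
\end{corollary}
\begin{proof}
Clearly (iii) implies (ii). If $X/N$ is Hamiltonian for $\omega$, then $X$ preserves
$|\omega\wedge\omega|/N$, so (ii) implies (i).

Assume (i). By reversibility we may take $f$ even. Then $m(s,p)=f(s,R_{\pi/2}p)$ does not depend on a
local choice of orientation. Since $r=2$, we have $B(p,p)=|p|^2\Theta-\ip{\Theta}{p}p$, and
\eqref{eq:star} reduces to
\[
\nabla_wm-\ip{\Theta}{p}\ip{w}{\partial m}-\ip{\Theta}{w}m
+|p|^{-2}\big(\ip{u}{p}\ip{w}{\partial m}-\ip{u}{w}Em\big)=0 .
\]
It suffices to take $w=R_{\pi/2}p$. Then $\ip{w}{\partial m}=-\ip{p}{\partial f}$ and
$Em=\ip{w}{\partial f}$, with $\partial f$ evaluated at $(s,w)$. Also $B(w,w)=\ip{\Theta}{p}p$ and
$\ip{u}{p}p+\ip{u}{w}w=|p|^2u$. So the equation is \eqref{eq:Liouville} at the point $(s,w)$, and
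Theorem~\ref{T:criterion} applies. The formula for $P$ is \eqref{eq:PmNm} with $c_2=4$.
\end{proof}

The situation for $r\geq3$ is different.

\begin{lemma}\label{L:algebra}
Let $r\geq3$ and assume {\rm(H$'$1)}. If {\rm(H)} holds up to a 3-form at a point where $u\neq0$, then
$\Lambda=\alpha I+\beta\,u\otimes u$ at that point, for some $\alpha,\beta\in\R$.
\end{lemma}
\begin{proof}
By \eqref{eq:H1}, there is a vector $a$ with
$\ip{\Lambda p}{p}u-\ip{u}{p}\Lambda p=|p|^2a-\ip{a}{p}p$ for all $p$. Taking $p\perp u$ shows that the
component of $a$ orthogonal to $u$ is parallel to every such $p$. Since $r\geq3$, it follows that
$a=\alpha u$. Then $\Lambda'=\Lambda-\alpha I$ satisfies $\ip{\Lambda'p}{p}u=\ip{u}{p}\Lambda'p$. So
$\Lambda'$ is symmetric with range in $\R u$.
\end{proof}

\begin{corollary}\label{C:H}
Let $r\geq3$ and suppose that {\rm(H)} holds up to a 3-form. If there is a reducing pair, then
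$d\Theta=0$. Thus, if $H^1(S,\R)=0$, a reducing pair exists if and only if there is a basic invariant
measure.
\end{corollary}
\begin{proof}
Take $\phi$ and $\Lambda$ from Theorem~\ref{T:converse}. On $\{u\neq0\}$ we have
$\Lambda=\alpha I+\beta\,u\otimes u$ with $\alpha,\beta$ smooth. Given $w\perp u$, choose a unit vector
$p$ orthogonal to both. Then (H$'$2) reads $d\alpha(w)=0$, so $d\alpha\wedge dU=0$. By
\eqref{eq:Theta},
\[
\Theta=(r-1)\big(d\phi+\tfrac{r+1}2\,\alpha\,dU\big),
\]
which is closed. In the interior of $\{u=0\}$ we have $\Theta=(r-1)d\phi$. So $d\Theta=0$ on a dense
set, and hence everywhere. Conversely, if $\Theta$ is exact, Theorem~\ref{T:main} applies with
$\Lambda=0$.
\end{proof}

By Lemma~\ref{L:realise}, there are systems with $r\geq3$ that satisfy (H) and have $d\Theta\neq0$ and
$u\neq0$ at some point $s_0$. On a small subdomain about $(s_0,0)$ they have an invariant measure, by
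the flow box theorem, but no reducing pair.

\subsection{The systems that satisfy the hypothesis}

Once $g,U,\phi,\Lambda$ satisfy (H$'$2), we may define $\T$ by (H$'$1) and apply
Lemma~\ref{L:realise}. It therefore remains to solve (H$'$2).

Let $\hat g$ be a metric with Levi-Civita connection $\hat\nabla$. A field $A$ of $\hat g$-symmetric
endomorphisms is a \defn{Benenti tensor} if, for some vector field $a$,
\begin{equation}\label{eq:Benenti}
(\hat\nabla_wA)z=\hat g(a,z)\,w+\hat g(w,z)\,a .
\end{equation}
Equivalently, $\hat g((\hat\nabla_wA)z,z)=0$ whenever $\hat g(w,z)=0$. Indeed, a quadratic vector
function of $z$ that is everywhere parallel to $z$ equals $z$ times a linear function. The positive
definite solutions of \eqref{eq:Benenti} correspond to the Riemannian metrics with the same
unparametrised geodesics as $\hat g$, see~\cite{BolsMat}.

\begin{proposition}\label{P:Benenti}
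Let $A$ be a Benenti tensor of $\hat g$, and let $U,\psi$ be arbitrary functions such that $C=I+UA$ is
positive definite. Then {\rm(H$'$2)} holds for
\begin{equation}\label{eq:structure}
g=e^{-2\psi}\,\hat g(C^{-1}\cdot,C^{-1}\cdot),\qquad \Lambda=AC^{-1},\qquad
\phi=\psi-\tfrac12\log\det C .
\end{equation}
Conversely, every solution of {\rm(H$'$2)} with $I-U\Lambda$ positive definite is of this form. The
last condition can be arranged near any point by adding a constant to $U$.
\end{proposition}
\begin{proof}
Put $K=C^{-1}=I-U\Lambda$. Formulas \eqref{eq:structure} can be solved uniquely for $\hat g,A,\psi$ in
terms of $g,\Lambda,\phi$. Suppose that two connections are related by
\begin{equation}\label{eq:related}
D'_wz=C\,\nabla'_w(Kz)-d\psi(w)\,z .
\end{equation}
Then $D'$ preserves $g$ if and only if $\nabla'$ preserves $\hat g$. Differentiating
$\Lambda=A(I+UA)^{-1}$ gives
\[
D'_w\Lambda+dU(w)\Lambda^2=(\nabla'_wA)K^2 .
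\]
Also $\ip{w}{p}=e^{-2\psi}\hat g(w,K^2p)$. So (H$'$2) is equivalent to \eqref{eq:Benenti} provided that
$D$ and $\hat\nabla$ are related by \eqref{eq:related}. We check this under either assumption. A metric
connection is determined by its torsion, and that of $D$ is
\begin{equation}\label{eq:torsion}
(w,z)\mapsto\ip{\zeta}{z}w-\ip{\zeta}{w}z+dU(z)\Lambda w-dU(w)\Lambda z .
\end{equation}

Assume \eqref{eq:Benenti} and take $\nabla'=\hat\nabla$. Then
\[
D'_wz=\hat\nabla_wz-dU(w)\Lambda z-U\big(\hat g(Ka,z)w+\hat g(w,Kz)a\big)-d\psi(w)z .
\]
Since $d\log\det C=(\tr\Lambda)\,dU+2U\hat g(Ka,\cdot)$, we have
$\ip{\zeta}{\cdot}=d\psi-U\hat g(Ka,\cdot)$. So $D'$ has torsion \eqref{eq:torsion}, and $D'=D$.

Assume (H$'$2) and take $D'=D$. There is a vector field $b$ with
$(D_w\Lambda+dU(w)\Lambda^2)z=\ip{b}{z}w+\ip{w}{z}b$. Then
\[
\nabla'_wz=D_wz+dU(w)\Lambda z+U\big(\ip{Cb}{z}w+\ip{w}{Cz}b\big)+d\psi(w)z,
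\qquad \grad\psi=\zeta+UCb .
\]
By \eqref{eq:torsion}, $\nabla'$ is torsion free, and so $\nabla'=\hat\nabla$.
\end{proof}

\begin{remark}
Condition (H$'$1) is the exact pointwise restriction that a reducing pair imposes on $(g,dU,\T)$. It is
necessary by Theorem~\ref{T:converse}. On the other hand, take $\hat g$ Euclidean, $A$ constant and
$U(s_0)=\psi(s_0)=0$. At $s_0$ we get $\Lambda=A$ and $\eta=\grad\psi-\frac12Au$. So $u$, $\Lambda$,
$\eta$ and the 3-form may take any values there, and Theorem~\ref{T:main} applies on a small subdomain.
\end{remark}

The formulas are simplest when $A$ is parallel.

\begin{corollary}\label{C:parallel}
Let $S$ be connected. In Proposition~\ref{P:Benenti} let $\hat\nabla A=0$ and $\psi=0$, so that
$\zeta=0$. Suppose that $\T$ satisfies {\rm(H$'$1)} and that $I+HA$ is positive definite on $W$. Put
$q=1-\frac12\ip{\Lambda M^{-1}p}{p}$. Then a reducing pair on $W$, and its Hamiltonian, are
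\begin{equation}\label{eq:parallel}
P=\frac{M^{-1}p}{\sqrt q},\qquad N=\sqrt q\,\big(1-\tfrac12\ip{\Lambda P}{P}\big),\qquad
\tilde H=U+\frac{|\tilde p|^2}{2-\ip{\Lambda\tilde p}{\tilde p}} .
\end{equation}
\end{corollary}
\begin{proof}
We have $M=(I+HA)C^{-1}$, which is positive definite, and $\ip{M^{-1}p}{p}=q|p|^2$. The eigenvalues of
$A$ are constant, so we may take $k(h)=\sqrt{\det(I+hA)}$ in Theorem~\ref{T:main}. Then
$ke^\phi=\sqrt{\det M}$ and $|p|^2k'/k=r-\tr M^{-1}$. This gives the formula for $P$, and
$N=\sqrt q\,|P|^2/|p|^2>0$. Finally, $\ip{MP}{P}=|p|^2$, that is,
$|P|^2=|p|^2(1-\frac12\ip{\Lambda P}{P})$. The formulas for $N$ and $\tilde H$ follow.
\end{proof}

\section{Examples: Hamiltonisation without a classical multiplier}\label{S:examples}

\subsection{A system with no basic invariant measure}

Let $S$ be the flat torus $\R^r/2\pi\mathbb Z^r$, with scalar product $\hat g$ denoted by a dot. Take
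\[
A=\mathrm{diag}(a_1,\dots,a_r),\quad a_i\geq0,\quad a_1\neq a_2,\qquad
U=1-\cos(s^1+s^2)+\sum_{i=1}^r(1-\cos s^i).
\]
Define $g,\Lambda,\phi$ by \eqref{eq:structure} with $\psi=0$, and $\T$ by (H$'$1). By
Lemma~\ref{L:realise}, these are the reduced data of a Chaplygin system.

\begin{theorem}\label{T:torus}
For every $r\geq2$, this system has a reducing pair on all of $T^*S$, but no basic invariant measure.
For $r\geq3$ it does not satisfy {\rm(H)}, even up to a 3-form.
\end{theorem}
\begin{proof}
Since $H\geq0$ and $a_i\geq0$, Corollary~\ref{C:parallel} applies with $h_*=\infty$. By \eqref{eq:Theta},
\[
\Theta=d\log\det C-\frac{r+1}2\sum_{i=1}^r\frac{a_i}{1+a_iU}\,\frac{\partial U}{\partial s^i}\,ds^i .
\]
At the critical point $s=0$ we get $d\Theta=\frac{r+1}2(a_1-a_2)\,ds^1\wedge ds^2\neq0$. So there is no
basic invariant measure. The last claim follows from Corollary~\ref{C:H}.
\end{proof}

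\begin{remark}
This Hamiltonisation can be verified directly. Let $U_s$ be the Euclidean gradient of $U$ and
$J=C^{-1}\dot s$. Then $H=\frac12J\cdot J+U$, and the equations of motion are
\[
\dot s=(I+UA)J,\qquad \dot J=-(I+HA)U_s+\tfrac12(AU_s\cdot J)\,J .
\]
Here $q=1-\frac12J\cdot A(I+HA)^{-1}J$, and the covector $\tilde p$ has components
$q^{-1/2}(I+HA)^{-1}J$. One finds $\dot q=(AU_s\cdot J)\,q$, and so $d\tilde p/dt=-q^{-1/2}U_s$. The
function $\tilde H$ is defined implicitly by $\Phi=0$, where
\[
\Phi(s,\tilde p,h)=\tfrac12\,\tilde p\cdot(I+UA)(I+hA)\tilde p-(h-U).
\]
At $h=H$ we indeed have $\dot s=\sqrt q\,\partial\Phi/\partial\tilde p$ and
$d\tilde p/dt=-\sqrt q\,\partial\Phi/\partial s$.
\end{remark}

\subsection{An $n$-dimensional rigid body that advances along its axis}

Consider a rigid body of unit mass in $\R^n$, $n\geq3$, with centre of mass $x$ and attitude
$R\in\mathrm{SO}(n)$. Its rotational kinetic energy is given by an arbitrary left invariant metric
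$g_0$. A unit vector $E_n$ is fixed in the body, and the constraint is that $\dot x$ is parallel to
$RE_n$. The potential is
\[
U=b(1-\gamma),\qquad \gamma=RE_n\cdot e_n,\qquad b>0,
\]
where $e_n$ is a unit vector fixed in space. This is the energy of a dipole directed along the axis in a
uniform field. For $n=3$ the system is also an idealised model of a neutrally buoyant body, with centre
of buoyancy on the axis, whose fins prevent sideways motion.

We study the motions with $H<b$, along which $\gamma>0$. On $\{\gamma>0\}$ the translations orthogonal
to $e_n$ make this an $\R^{n-1}$-Chaplygin system. Its shape space has coordinates $(R,z)$, with
$z=x\cdot e_n$, and dimension $r=\frac12n(n-1)+1$. Let $p_R$ be the momentum conjugate to $R$, and let
$V=\dot z/\gamma$ be the speed along the axis.

\begin{theorem}\label{T:body}
For every $n\geq3$ and every inertia tensor, the system has no basic multiplier. On $\{H<b\}$ it becomes
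canonically Hamiltonian after the substitution
\[
\tilde p_R=\frac{p_R}{\sqrt q},\qquad \tilde p_z=\frac{bV}{(b-H)\sqrt q},\qquad
d\tau=\sqrt q\,\Big(1+\frac{\gamma\tilde p_z^2}{2b}\Big)dt,\qquad q=1+\frac{V^2}{2(b-H)},
\]
with Hamiltonian
\[
\tilde H=b(1-\gamma)+\frac{b\,\big(|\tilde p_R|_{g_0}^2+\gamma^2\tilde p_z^2\big)}{2b+\gamma\tilde p_z^2}.
\]
\end{theorem}
\begin{proof}
A vector field $Y$ on $\mathrm{SO}(n)$ is its own horizontal lift, and $\mathrm{hor}\,\partial_z$ is the
translation with velocity $RE_n/\gamma$. Hence $g=g_0+dz^2/\gamma^2$, and $\T$ vanishes on pairs of
vectors tangent to $\mathrm{SO}(n)$. Moreover,
\[
[\mathrm{hor}\,Y,\mathrm{hor}\,\partial_z]
=\frac{Y(RE_n)}{\gamma}-\frac{Y(\gamma)}{\gamma}\,\mathrm{hor}\,\partial_z .
\]
The first term is a translation orthogonal to $RE_n$, and so it is orthogonal to the constraint
distribution. Therefore $\T(Y,\partial_z)=-(Y(\gamma)/\gamma)\,\partial_z$.

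Let $\hat g=g_0+dz^2$, let $\Pi$ be the orthogonal projection onto $\partial_z$, and put $A=-\Pi/b$.
This tensor is parallel. With $\psi=0$, formulas \eqref{eq:structure} give our metric $g$ and
$\Lambda=-\Pi/(b\gamma)$. Since $\Lambda u=0$, we have $\eta=0$. Also
\[
-\ip{u}{Y}\Lambda\partial_z=-\frac{Y(\gamma)}{\gamma}\,\partial_z,
\]
so (H$'$1) holds. The operator $I+HA$ is positive definite exactly when $H<b$. So
Corollary~\ref{C:parallel} applies. The operator $M$ is the identity on vectors tangent to
$\mathrm{SO}(n)$ and multiplies $\partial_z$ by $(b-H)/(b\gamma)$. With this, \eqref{eq:parallel}
becomes the formulas in the statement.

Finally, at a point where $u\neq0$, the space $u^\perp$ contains both $\partial_z$ and a non-zero vector
of $\ker\Lambda$. So $\Lambda$ is not a combination of $I$ and $u\otimes u$. By Lemma~\ref{L:algebra},
(H) fails even up to a 3-form, and by Theorem~\ref{T:converse} there is no basic multiplier.
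\end{proof}

\end{document}
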